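# Gluon Polarization from Double Spin Asymmetries in Charmonium Hadroproduction without Color Octet Input

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the double spin asymmetry in direct $J/\psi$ and $\psi'$ production at nonzero transverse momentum, at leading order of the NRQCD factorization approach. We give in closed form a weight, quadratic in the decay lepton direction, for which gluon fusion has unit analyzing power in every color singlet and color octet channel. In gluon fusion the weighted $\psi$+jet asymmetry therefore equals the product of the two gluon polarizations, whatever the long distance matrix elements are. The same data give the ratio of the $^1S_0$ and $^3P_J$ octet matrix elements without knowledge of $\Delta g$. We prove that the weight exists at every physical point with $p_T>0$, and extend the elimination of the octet parameters to quark subprocesses and to inclusive production.

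## 1 Introduction

Charmonium is produced in proton collisions mostly by gluon fusion, so its double spin asymmetry $A_{LL}$ carries information on the polarized gluon density $\Delta g$. The asymmetry also depends on how the $c\bar c$ pair becomes a meson. A useful measurement has to separate the two effects.

Early calculations used the color singlet model [1]. In the factorization approach based on nonrelativistic QCD (NRQCD) [2], the spin-dependent cross section for $\psi=J/\psi,\psi'$ is
$$
d\Delta\sigma=\sum_{a,b,n}\int dx_1dx_2\,\Delta f_a(x_1)\,\Delta f_b(x_2)\,d\Delta\hat\sigma_{ab}[n]\;O_n . \tag{1}
$$
Heavy quark spin symmetry leaves four leading long distance matrix elements:
$$
O_1=\langle{\cal O}_1(^3S_1)\rangle,\quad O_S=\langle{\cal O}_8(^1S_0)\rangle,\quad O_8=\langle{\cal O}_8(^3S_1)\rangle,\quad O_P=\langle{\cal O}_8(^3P_0)\rangle/m_c^2 .
$$
Only the first is fixed by the leptonic width.

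Octet contributions to $A_{LL}$ were calculated in [3,4]. Nowak, Teryaev and Tkabladze [5] showed that the asymmetry at $p_T>1.5$ GeV discriminates between models of $\Delta g$ when the octet parameters are taken from other data. They also showed that it measures $\alpha=O_S/O_P$ when $\Delta g$ is known.

Since then the leading order helicity cross sections have been published analytically [6,7], the asymmetry has been measured at RHIC [8], and the next-to-leading corrections have been calculated [9]. The dependence on fitted octet parameters remains. In [9] the available fits all give a nearly vanishing asymmetry at low $p_T$ and disagree on its sign at higher $p_T$. The matrix elements cancel when only one channel is kept, as in a recent color singlet study for NICA [10].

These calculations sum over the spin of the $\psi$. Asymmetries for a definite $\psi$ helicity were considered in [11], for $2\to1$ subprocesses and with assumed matrix elements. Lepton distributions at nonzero $p_T$ are known for unpolarized beams [12,13].

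In this paper we keep both the beam helicities and the spin of the $\psi$ in the $2\to2$ subprocesses. We prove that three spin-dependent lepton moments always separate the production channels in gluon fusion. Each of the two measurements proposed in [5] can then be made without input from the other. To our knowledge this has not been shown before. The results hold at leading order in $\alpha_s$ and for direct production, that is, for prompt $\psi'$ or for $J/\psi$ after subtraction of feed-down.

## 2 Matrix Elements

We set $M=2m_c=1$. Partons 1 and 2 come from the beams and parton 3 recoils. All momenta $k_i$ and helicity signs $h_i$ are counted as incoming, and $P=k_1+k_2+k_3$. We define
$$
c_i=(P-k_i)^2,\qquad b_i=1-c_i,\qquad y_i=b_ic_i,\qquad r_i=-c_i/b_i ,
$$
$$
Q=c_1c_2c_3,\quad R=c_1c_2+c_2c_3+c_3c_1,\quad \Pi=b_1b_2b_3,\quad \Sigma=y_1^2+y_2^2+y_3^2 .
$$
The $c_i$ are the partonic Mandelstam variables, with $c_3=s$, $c_{1,2}<0$ and $c_1+c_2+c_3=1$. With $z=s-1$ and $\rho=p_T^2/M^2=c_1c_2/s$, the physical region is
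$$
z>0,\qquad 0<\rho\le\rho_0=z^2/4s . \tag{2}
$$

In the $\psi$ rest frame $k_i=\frac12b_i(1,\mathbf n_i)$, and $\mathbf n_i\cdot\mathbf n_j=2r_ir_j-1$ for $i\ne j$. Let $\hat Y$ be the normal to the production plane. The gluon polarization vectors are $\mathbf e_i=(\hat Y\times\mathbf n_i+ih_i\hat Y)/\sqrt2$. We orient $\hat Y$ so that $(0,\mathbf e_i)\cdot k_{i+1}=\kappa_i\equiv\sqrt{Q/2}/b_i$.

A helicity configuration is labeled by the parton $k$ whose $h_k$ differs from the other two. If all three are equal we write $k=0$, with $c_0=1$ and $y_0=0$. The colliding partons have equal helicities for $k=0,3$ and opposite helicities for $k=1,2$.

We use the second order form of the Dirac equation [14]. In it the heavy quark propagates as a scalar, with a spin coupling to one chiral half of the field strength. Related compact amplitudes for open heavy quarks are given in [15].

Take $k=1$ and choose
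$$
\epsilon_1=(0,\mathbf e_1),\qquad \epsilon_2=\epsilon_1-\frac{2\kappa_1}{c_3}k_1,\qquad \epsilon_3=\epsilon_1+\frac{2\kappa_1}{c_2}k_1 . \tag{3}
$$
The last two are gauge equivalent to $-(0,\mathbf e_{2,3})$. All three lie in the totally null plane spanned by $k_1$ and $\epsilon_1$. In Lorenz gauge the multigluon currents lie in this plane too. Since the currents are transverse, one chiral half of the field strength has the form $\phi f^{\mu\nu}$ with $f=k_1\wedge\epsilon_1$.

The Yang–Mills equation gives $f^{\mu\nu}\partial_\nu\phi=0$, which leaves only the mode with momentum $k_1$. Hence only gluon 1 couples to the quark spin. For $k=0$ the same argument, with any null plane of the appropriate chirality, shows that no gluon does.

Let the quark momenta be $p_\pm=P/2\pm q$, and put $\mathbf v=\mathbf q/m_c$. Let $A$ be the scalar amplitude and $B$ the coefficient of the spin vertex. Each chiral spinor supplies a factor $1-h_k\boldsymbol\sigma\cdot\mathbf v/2$. Omitting the $^1P_1$ state and terms of order $v^2$, a color ordered amplitude is
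$$
\xi^\dagger\left[-h_kA+\boldsymbol\sigma\cdot\left(b_kB\,\mathbf e_k+A\,\mathbf v\right)\right]\eta . \tag{4}
$$
We label the cyclic orderings $(ijl)$ by the middle gluon $j$. Reversed orderings follow from charge conjugation.

We need $A$ only at $\mathbf v=0$, and evaluate it with the vectors $\epsilon_i=(0,\mathbf e_i)$. Only the contact terms $J_{ij}\cdot\epsilon_l+\epsilon_i\cdot J_{jl}$ survive, where
$$
J_{ij}=\left[2(\epsilon_j\cdot k_i)\epsilon_i-2(\epsilon_i\cdot k_j)\epsilon_j+(\epsilon_i\cdot\epsilon_j)(k_j-k_i)\right]/c_l .
$$
The product $\epsilon_i\cdot\epsilon_j$ equals $c_l/b_ib_j$ for $h_i=h_j$ and $-c_ic_j/b_ib_j$ otherwise. Therefore
$$
A_j=-\frac{2y_j}{Q}\sum_{\rm cyclic}\kappa_1\,\epsilon_2\cdot\epsilon_3=-\sqrt{\frac2Q}\;\frac{y_jc_k^2}{\Pi}. \tag{5}
$$

For $B$ we return to the choice (3), in which $J_{23}=\epsilon_1/\kappa_1$. To first order in $\mathbf v$ the factors $\lambda_i^\pm=\epsilon_i\cdot p_\pm/k_i\cdot p_\pm$ are
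$$
\lambda_2^\pm=\frac{-\sqrt{2Q}/c_3\pm2\mathbf e_2\cdot\mathbf v}{b_2},\qquad
\lambda_3^\pm=\frac{\sqrt{2Q}/c_2\pm2\mathbf e_3\cdot\mathbf v}{b_3}.
$$
The three orderings give
$$
B_1=-\lambda_3^+\lambda_2^-,\qquad
B_2=\frac{\epsilon_1\cdot q/\kappa_1-(\epsilon_2\cdot p_+)\lambda_3^-}{k_1\cdot p_+},\qquad
B_3=\frac{\epsilon_1\cdot q/\kappa_1-(\epsilon_3\cdot p_-)\lambda_2^+}{k_1\cdot p_-}.
$$
Expanding in $\mathbf v$, the vector multiplying $\boldsymbol\sigma$ in (4) becomes
$$
\frac{2b_jy_1}{\Pi}\,\mathbf e_1-\sqrt{\frac2Q}\,\frac{y_j}{\Pi}\,T_j\mathbf v,\qquad T_j=c_1^2\,\mathbb 1+2b_1\,\mathbf e_1\mathbf f_j^{\,T}, \tag{6}
$$
$$
\mathbf f_1=-c_2\mathbf e_3-c_3\mathbf e_2,\qquad \mathbf f_2=\mathbf e_1+c_1\mathbf e_3,\qquad \mathbf f_3=\mathbf e_1+c_1\mathbf e_2 .
$$
The cases $k=2,3$ follow by cyclic permutation. For $k=0$ the first term is absent and $T_j=\mathbb 1$.

With the projectors $\sqrt2\,T^a$ and $1/\sqrt3$, the color sums for ordered amplitudes $a_j$ are:

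- $10\sum|a_j|^2$ for the $^1S_0$ and $^3P_J$ octets;
- $18\sum|a_j|^2-\frac83|\sum a_j|^2$ for the $^3S_1$ octet;
- $\frac{10}9|\sum a_j|^2$ for the $^3S_1$ singlet.

By spin symmetry the $\psi$ inherits the spin of a triplet pair, the orbital index is summed over, and a $^1S_0$ pair gives an unpolarized $\psi$ [13,16].

Let $W$ be the real part of the Cartesian spin density matrix of the $\psi$, normalized so that its trace is $d\hat\sigma/d\hat t$. For gluon fusion we obtain
$$
W^{(k)}={\cal N}\left[\tfrac13O_S\,\Sigma\,c_k^4\,\mathbb 1+O_V\,y_k^2\,\tau_k+O_P\,{\cal P}^{(k)}\right], \tag{7}
$$
$$
{\cal N}=\frac{5\pi^2\alpha_s^3}{16s^2Q\Pi^2},\qquad O_V=Q\left[\frac{32}{81}O_1+\frac4{45}(19-27R)\,O_8\right].
$$
Here $\tau_k=(\mathbb 1-\mathbf n_k\mathbf n_k^T)/2$ and ${\cal P}^{(k)}={\rm Re}\sum_jy_j^2T_jT_j^\dagger$. The unpolarized and spin-dependent matrices are
$$
W=\sum_kW^{(k)},\qquad \Delta W=W^{(0)}+W^{(3)}-W^{(1)}-W^{(2)} .
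$$

Put $E_{kl}={\rm Re}(\mathbf e_k\mathbf e_l^T+\mathbf e_l\mathbf e_k^T)$, with $h_l=-h_k$ for $l\neq k$. Then ${\cal P}^{(0)}=\Sigma\,\mathbb 1$, and (6) gives
$$
\begin{aligned}
{\cal P}^{(1)}={}&\Sigma c_1^4\,\mathbb 1+2c_1y_1\left[(\Sigma-y_1^2)E_{11}+(c_1y_3^2-c_3y_1^2)E_{12}+(c_1y_2^2-c_2y_1^2)E_{13}\right]\\
&+4b_1^2\left[b_1^2\Sigma+2c_1\left(y_2^2r_1r_3+y_3^2r_1r_2-y_1^2r_2r_3\right)\right]\tau_1 .
\end{aligned}\tag{8}
$$

The $S$-wave traces in (7) reproduce the cross sections of [7]. To check the $P$ wave, take $s=3$, $c_1=c_2=-1$ and split $T_j$ into its $J=0,1,2$ parts. Their contributions to ${\rm Tr}\,{\cal P}^{(k)}$ are $(132,0,0)$ for $k=0$, $(60,204,2300)$ for $k=1$ and $(6156,1188,692)$ for $k=3$. Equations (17)–(19) of [7] give the same numbers up to one common factor.

The quark subprocesses are treated in the same way. Relabel the partons for the moment so that 3 is the gluon and 1 is the quark with $h_1=-h_3$. The light quark current is then proportional to $\epsilon_2$ of (3).

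For the $C$-even states the two diagrams give $A=2c_1/b_3$ and $B=\lambda_3^+-\lambda_3^-=4\mathbf e_3\cdot\mathbf v/b_3$. For the $^3S_1$ octet the heavy line contributes $\lambda_3[T^a,T^c]\,t^c$ to $B$, where $t^c$ acts on the light quark. The field equation with the light quark source adds $\phi=-\sqrt{2Q}\,T^ct^ct^a/c_1c_2$. The sum is
$$
B=-\frac{\sqrt{2Q}}{c_1c_2b_3}\,T^c\left(c_1t^at^c+c_2t^ct^a\right).
$$

For quarks on legs $i,j$, the gluon on leg $g$, and $k=i$ or $j$, this gives
$$
W^{(k)}={\cal N}_q\left[\tfrac13O_Sc_k^2\,\mathbb 1+\chi O_8\,b_k^2\tau_k+O_P\left(c_k^2\,\mathbb 1+2y_kE_{kg}+4b_k^2\tau_k\right)\right], \tag{9}
$$
$$
{\cal N}_q=\frac{5\pi^2\alpha_s^3}{18s^2|c_g|b_g^2},\qquad \chi=\frac{2|c_g|\,(4c_i^2+4c_j^2-c_ic_j)}{15\,|c_ic_j|}>0 .
$$
For $q\bar q$ annihilation ${\cal N}_q$ is multiplied by $8/3$.

## 3 Results and Discussion

**Spin-dependent lepton moments.** The lepton direction $\mathbf l$ in the $\psi$ rest frame is distributed as $\frac3{8\pi}({\rm Tr}\,W-\mathbf l\cdot W\mathbf l)$. Weighting events with $2-5l_i^2$ therefore measures $W_{ii}$.

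We use the Collins–Soper axes [17], in which $\mathbf n_{1,2}=(\sqrt\rho,0,\pm1)/\sqrt{1+\rho}$. We need three moments, listed here with their weights:
$$
\begin{aligned}
\Lambda&=W_{XX}+W_{ZZ}-W_{YY}, & w_\Lambda&=10\,l_Y^2-3,\\
L&={\rm Tr}\,W-3\Lambda, & w_L&=10-30\,l_Y^2,\\
\Omega&=W_{YY}-W_{XX}-\rho\,(W_{YY}-W_{ZZ}), & w_\Omega&=5\left[l_X^2-l_Y^2+\rho\,(l_Y^2-l_Z^2)\right].
\end{aligned}\tag{10}
$$
The moment $\Lambda$ measures the violation of the Lam–Tung relation [18]. It vanishes for transverse polarization along any axis in the production plane [19]. The moment $\Omega$ vanishes for transverse polarization along either beam.

On the matrices of Section 2 the moments take the following values. Those of $E_{23}$ follow from $1\leftrightarrow2$.

| | $\Lambda$ | $L$ | $\Omega$ |
|---|---|---|---|
| $\mathbb 1$ | $1$ | $0$ | $0$ |
| $\tau_1,\ \tau_2$ | $0$ | $1$ | $0$ |
| $\tau_3$ | $0$ | $1$ | $2s\rho/z^2$ |
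| $E_{kk}$ | $2$ | $-6$ | $2\Omega(\tau_k)+2\rho-2$ |
| $E_{12}$ | $2r_1r_2-2$ | $6-4r_1r_2$ | $2/(1+\rho)$ |
| $E_{13}$ | $2r_1r_3-2$ | $6-4r_1r_3$ | $2(\rho-c_2/b_1)/z$ |

We insert these values in (7) and (8), and use $c_1+c_2=-z$ and $c_1c_2=s\rho$. Put $N_\pm=1+s^4\pm(c_1^4+c_2^4)$; both are positive. For gluon fusion
$$
\begin{aligned}
\Lambda(\Delta W)&={\cal N}\left[\tfrac13\Sigma N_-\,O_S+\Lambda_P\,O_P\right],\\
L(\Delta W)&={\cal N}\left[2s^2\rho(2s-1-\rho)\,O_V+L_P\,O_P\right],\\
\Omega(\Delta W)&={\cal N}\left[2s^3\rho\,O_V+\Omega_P\,O_P\right],\\
{\rm Tr}\,W&={\cal N}\left[\Sigma N_+\,O_S+\Sigma\,O_V+t_P\,O_P\right].
\end{aligned}\tag{11}
$$
The $P$-wave coefficients are
$$
\Lambda_P=\Sigma N_-+4s^3\rho K/z,\qquad L_P=-16s^3F,\qquad \Omega_P=4s^3\rho\,U/z,
$$
$$
t_P=\Sigma\left[14(1-R)^2-20Q\right]+\frac{4Q}{\Pi}\left[4R^4+2R^3-R^2+(22R^2-24R+8)Q-11Q^2\right],
$$
where
$$
K=-z^2(2s-1)+z(4s^2-s-1)\rho-2s(3s-1)\rho^2+4s\rho^3, \tag{12}
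$$
$$
\begin{aligned}
F&=\left[(z-\rho)^2-\rho\right]\left[1+z+2z^2-(3s+2)\rho\right]-\frac{\rho^2C}{z(1+\rho)},\\
C&=4s^3-4s^2+3s-1-(8s^3-3s^2+1)\rho+s(7s-1)\rho^2-2s\rho^3,
\end{aligned}\tag{13}
$$
$$
\begin{aligned}
U={}&-z^2(1+3z+6z^2)+(4+16z+23z^2+17z^3+2z^4)\rho\\
&+2z(3s^2-4s+2)\rho^2-2s(5s-1)\rho^3+4s\rho^4\\
&+\frac{4s\rho}{1+\rho}\left[z(2s-1)-(4s^2+s+1)\rho+2s\rho^2\right].
\end{aligned}\tag{14}
$$
As a check, at $(c_1,c_2,s)=(-1,-2,4)$ these formulas and direct substitution in (8) both give $K=11/2$, $F=778/9$ and $U=-493/3$.

**Independence of the three channels.** The first three equations in (11) can be solved for $O_S$, $O_V$ and $O_P$ if and only if
$$
D=4szF+\rho(2s-1-\rho)\,U
$$
is nonzero. We prove that throughout the region (2)
$$
F>0,\qquad -\frac{8sF}{z}<U<4zF . \tag{15}
$$
Since $0<\rho(2s-1-\rho)<z^2/2$, the first two inequalities imply $D>0$. The third will be needed for the quark subprocesses.

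Both square brackets in (13) decrease with $\rho$. At $\rho_0$ they are at least $9z^2/16$ and $(4+2z+5z^2)/4$, respectively. Also $C\le4s^3$ because $\rho<s/4$, so the subtracted term is at most $zs^2\rho$. Hence
$$
F\ge F_-\equiv\tfrac9{16}z^2\left[1+z+2z^2-(3s+2)\rho\right]-zs^2\rho\ \ge\ \tfrac1{64}z^2(36+2z+29z^2)>0 . \tag{16}
$$

In the second line of (14) the $\rho^2$ and $\rho^3$ terms have a nonnegative sum, by $\rho\le\rho_0$ and $7s^2-10s+7>0$. The third line is at least $-16sz^2\rho$, because $\rho/(1+\rho)\le z^2/(s+1)^2$. Therefore
$$
U\ge U_-\equiv-z^2(1+3z+6z^2)+s\rho\,(4+8z-z^2+2z^3).
$$
The combination $8sF_-+zU_-$ is linear in $\rho$, so it suffices to check the two end points. At $\rho=0$ it equals $\frac18z^2(36+64z+84z^2+24z^3)$. At $\rho_0$ it is at least $z^2/8$ times
$$
36+38z+23z^2-21z^3+4z^4=36+z(3z^2-13z+38)+4z^2(z-3)^2>0 .
$$
This proves the lower bound on $U$.

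For the upper bound we drop from (14) the negative combinations $-2s(5s-1)\rho^3+4s\rho^4$ and $-(4s^2+s+1)\rho+2s\rho^2$. Bounding the remaining terms gives
$$
U\le-z^2(1+3z+6z^2)+s\rho\,(4+16z+23z^2+2z^3)+6zs^2\rho^2\le z^3\left(1-\tfrac14z+\tfrac78z^2\right).
$$
By (16) this is smaller than $4zF$, which completes the proof of (15).

**Measurement of the gluon polarization.** In $\psi$+jet production $x_1$, $x_2$, $s$ and $\rho$ are known for each event. Define
$$
w_P=\frac{z\left[(2s-1-\rho)\,w_\Omega-s\,w_L\right]}{4s^3D},\qquad
w_V=\frac{w_\Omega-\Omega_Pw_P}{2s^3\rho},\qquad
w_S=\frac{3\,(w_\Lambda-\Lambda_Pw_P)}{\Sigma N_-}. \tag{17}
$$
These weights are finite everywhere in (2). By (11), the $w_n$ moment of $\Delta W$ equals ${\cal N}O_n$ for $n=S,V,P$. The weight
$$
w=\Sigma N_+\,w_S+\Sigma\,w_V+t_P\,w_P \tag{18}
$$
therefore turns $\Delta W$ into the unpolarized cross section ${\rm Tr}\,W$, channel by channel. Multiplying by the gluon densities, we obtain for gluon fusion
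$$
\boxed{\;A^w_{LL}\equiv\frac{\int w\,d\Delta\sigma}{\int d\sigma}=\frac{\Delta g(x_1)}{g(x_1)}\,\frac{\Delta g(x_2)}{g(x_2)}\;} \tag{19}
$$
where the integrals run over the lepton direction.

Equation (19) is our main result. It holds for arbitrary values of all four matrix elements, including the negative values found in some fits. It does not assume that they are the same in different processes. It is also unchanged if each channel is multiplied by its own spin-independent factor.

As an example take $s=3$ and $c_1=c_2=-1$, which corresponds to $p_T\simeq1.7$ GeV. Here
$$
\Sigma=44,\quad N_+=84,\quad N_-=80,\quad \Lambda_P=3456,\quad L_P=-7328,\quad \Omega_P=-\tfrac{1552}3,\quad t_P=13296 .
$$
The ordinary analyzing powers of the $^1S_0$, $^3S_1$ and $^3P_J$ channels are $0.95$, $0.64$ and $0.23$. The unweighted asymmetry thus varies by a factor of four even for nonnegative matrix elements. With
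$$
w\simeq1.52+20.73\,l_Y^2-22.14\,l_Z^2 \tag{20}
$$
all three analyzing powers equal one.

**Measurement of color octet matrix elements.** The gluon densities cancel in ratios of the moments (17). For gluon fusion
$$
\alpha=\frac{O_S}{O_P}=\frac{\int w_S\,d\Delta\sigma}{\int w_P\,d\Delta\sigma}. \tag{21}
$$
Both integrals may extend over any kinematic bin in which the denominator is nonzero. In contrast with the method of [5], no value of $\Delta g$ is needed. The independence of $O_8$, found there to hold approximately, is exact in (21) and extends to $O_1$.

Unpolarized lepton moments at a given point cannot always replace the spin-dependent ones. Let $L^0_n$ and $\Omega^0_n$ be the coefficients of ${\cal N}O_n$ in the moments of $W$. On the line $c_1=c_2$, the determinant $L^0_V\Omega^0_P-\Omega^0_VL^0_P$ is about $-2.3\times10^4$ at $s=3$ and $+5.2\times10^7$ at $s=5$. It therefore vanishes at some $p_T$ between 1.7 and 2.7 GeV. Since $W_{XZ}=0$ on this line, the complete unpolarized distribution fails to separate the channels at that point.

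**Quark subprocesses.** Quark–gluon scattering was estimated in [5] to give about 10% of $\Delta\sigma$ at a collision energy of 40 GeV, and $q\bar q$ annihilation less than 1%. Both correct (19) and (21), but they can be included without octet input.

Let $\mathbf m$ be the three measured spin-dependent moments and $\mathbf O=(O_S,O_8,O_P)$. For any trial set of parton densities, (7) and (9) give linear relations
$$
\mathbf m=O_1\mathbf m_1+{\cal M}\,\mathbf O,\qquad \sigma=O_1t_1+\mathbf t\cdot\mathbf O
$$
with known coefficients. If the $3\times3$ matrix ${\cal M}$ is invertible, then
$$
\sigma-O_1t_1=\mathbf t\cdot{\cal M}^{-1}(\mathbf m-O_1\mathbf m_1). \tag{22}
$$
With $O_1$ taken from the leptonic width, this equation for the densities is exact at leading order and contains no octet parameter.

We now show that ${\cal M}$ is invertible for a quark–gluon admixture of any size, provided the products $\Delta g\Delta g$, $\Delta q\Delta g$ and $\Delta g\Delta q$ have the same sign. Here $\Delta q$ is summed over quarks and antiquarks. We omit the polarized $q\bar q$ term; by continuity the conclusion persists when that term is small enough.

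For a quark in beam 1, $\Delta W=W^{(3)}-W^{(1)}$ from (9). Up to positive factors, its moments $(\Lambda,L,\Omega)$ are
$$
{}^1S_0:\ (s^2-c_1^2,\,0,\,0),\qquad {}^3S_1:\ (0,\;z^2-b_1^2,\;2s\rho),\qquad {}^3P_J:\ (s^2-c_1^2,\;-4(s-c_1),\;4s\rho).
$$
We replace $L$ and $\Omega$ by $\Phi=L-z^2\Omega/2s\rho$ and $\Xi=\Omega+\rho L$. Their values are:

| | $\Phi$ | $\Xi$ |
|---|---|---|
| $gg$, $^3S_1$ | $-(y_1^2+y_2^2)$ | $2s^2\rho\,[s+\rho(2s-1-\rho)]$ |
| $qg$, $^3S_1$ | $-b_1^2$ | $\rho\,(s^2+1-b_1^2)$ |
| $gg$, $^3P_J$ | $-2s^2(8sF+zU)$ | $-4s^3\rho\,(4zF-U)/z$ |
| $qg$, $^3P_J$ | $-4(s-c_1)-2z^2$ | $4\rho c_1$ |

By (15) and $1<b_1<s$, the signs are $(-,+)$ for $^3S_1$ and $(-,-)$ for $^3P_J$. The same holds for a quark in beam 2. These signs survive a sum with positive coefficients, so the two summed vectors are linearly independent. The $^1S_0$ channel has $\Phi=\Xi=0$ and $\Lambda>0$ in each subprocess. Hence $\det{\cal M}\ne0$.

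At $x_1=x_2$, with the quark densities known, (22) contains the single unknown $\gamma=\Delta g/g$. Write ${\cal M}=\gamma^2G+\gamma H$ and $\mathbf m_1=\gamma^2\hat{\mathbf m}_1$. Multiplying (22) by $\gamma\det(\gamma G+H)$ gives a quartic equation with leading coefficient
$$
\det G\,\left(\sigma-O_1t_1+O_1\,\mathbf t\cdot G^{-1}\hat{\mathbf m}_1\right).
$$
The two $^3S_1$ matrices in (7) are proportional, so $\mathbf t\cdot G^{-1}\hat{\mathbf m}_1\ge t_1$ and this coefficient is nonzero. There are thus at most four solutions, which can be tested against the unpolarized lepton moments. We have not proved uniqueness in the presence of quarks, nor invertibility when $\Delta g$ and $\Delta q$ have opposite signs.

**Inclusive production.** The weights (10) do not involve the recoil direction, so (22) also applies when the jet is not observed.

For gluon fusion consider $L$ and $L-2\Omega$. In the $^3S_1$ channel $L>0$ and $L-2\Omega=-2s^2\rho(1+\rho)<0$. In the $^3P_J$ channel $L<0$ and
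$$
L-2\Omega=-\frac{8s^3}{z}\,(2zF+\rho U)<0
$$
by (15) and (2). These signs survive integration over the jet rapidity if $\Delta g(x_1)\Delta g(x_2)$ keeps one sign, and ${\cal M}$ is again invertible. Any such parametrization of $\Delta g$ can therefore be tested on inclusive data without octet parameters.

**Errors and corrections.** The weighting has a statistical cost. For a nearly isotropic lepton distribution the root mean square of (20) is about 11, so the error of $A^w_{LL}$ is 11 times that of $A_{LL}$. If this point is typical, the error of 0.002 projected in [5] would become about 0.02. The weight also grows without bound as $p_T\to0$. The method thus needs large samples and a known lepton acceptance.

Spin symmetry is essential, and its violation in the $^3S_1$ octet channel has recently been proposed [20]. The angular average of $w$ is $N_+/N_-$. Any fully depolarized part of the $^3S_1$ yield would therefore enter (19) with analyzing power $0.67$ instead of one in our example.

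We have not calculated higher orders in $\alpha_s$. Where the leading order determinant is nonzero, ${\cal M}^{-1}$ exists as a power series in $\alpha_s$. Equation (22) then extends to every order at which factorization with the same four matrix elements holds. The size of the corrections remains to be determined.

## 4 Conclusions

We calculated the spin density matrix of a directly produced $\psi$, as seen in its leptonic decay, for all leading order $2\to2$ subprocesses with polarized partons. In gluon fusion, three spin-dependent lepton moments separate the $^1S_0$, $^3S_1$ and $^3P_J$ channels at every physical point with $p_T>0$.

As a result, the weighted asymmetry (19) gives the product of the gluon polarizations with no long distance matrix element. The ratio (21) gives $\alpha$ with no gluon density. The two measurements of [5], each of which needed outside information on the other quantity, can thus be made on one data set. With quarks, or without the jet, the octet parameters are eliminated by (22) under the sign conditions stated above.
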